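\documentclass[aps,prb,onecolumn,notitlepage]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}

\title{Non-Gaussian distribution of the activation barriers of entropic droplets in glassy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of activation barriers for dilute entropic droplets in a liquid that approaches a random first order transition. In the replica Landau theory all cumulants of the barrier follow from one instanton with finite replica number. We show that the third cumulant is strictly positive at all temperatures between the Kauzmann temperature $T_K$ and the dynamical transition, contrary to the Gaussian distribution reported earlier. Close to $T_K$ the free energy of a growing spherical droplet performs a Brownian motion, and the barrier is the maximum of this motion. For the wetted interface that yields the Vogel-Fulcher law we obtain the exact joint distribution of barrier and droplet size. It depends on a single parameter and keeps its non-Gaussian shape as $T\to T_K$. Without wetting we find the asymptotic form of every cumulant. In both cases isolated droplets have an infinite mean relaxation time near $T_K$. Interactions between droplets are therefore not needed for non-Gaussian behavior, but they are needed for a finite relaxation time.
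\end{abstract}

\maketitle

\section{Introduction}

A deeply supercooled liquid relaxes on a broad range of time scales, and much of this breadth is due to differences between regions a few nanometers apart\cite{Richert02}. If the local dynamics is activated, $\tau=\tau_0\exp(F^{\ddagger}/T)$ with $k_B=1$, the relaxation spectrum is an image of the distribution of the barriers $F^{\ddagger}$. Because of the exponential, response functions probe the wings of this distribution as well as its width.

In the random first order transition (RFOT) theory\cite{KTW89,BB04,LW07} the activated events are entropic droplets. Below a temperature $T_A$ the liquid is trapped in one of exponentially many metastable states. A region of volume $N$ that leaves this state gains configurational entropy and pays a mismatch energy. On average its free energy is
\begin{equation}
\overline{F(N)}=\gamma N^{\alpha}-Ts_cN ,
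\label{meanprofile}
\end{equation}
where the configurational entropy density $s_c$ vanishes linearly at the Kauzmann temperature $T_K$. Replica instanton calculations\cite{Franz05,Dzero05}, based on the effective potential of Franz and Parisi\cite{FP95}, give an ordinary surface tension, $\alpha=2/3$ in three dimensions. Wetting of the interface by other states was argued to reduce the exponent to $\alpha=1/2$, which leads to the Vogel-Fulcher law\cite{KTW89}.

Barrier fluctuations were introduced into this picture by Xia and Wolynes\cite{XW01}, who let $s_c$ vary from one droplet to the next. Dzero, Schmalian and Wolynes\cite{DSW} then derived the variance of the barrier from a replica Landau functional. They found a term proportional to the droplet volume and a second one proportional to its surface. They also reported that the third to sixth moments are those of a Gaussian, and concluded that deviations from Gaussian behavior are caused by interactions between droplets.

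Subsequent work has clarified the nature of the self-generated disorder. It acts as a random field\cite{FPRR11,BCTT14}, and the effective potential itself has higher cumulants\cite{BCTT14,BCTT18}. Franz and Rocchi\cite{FR20} computed large deviations of this potential in fully connected models, where there are no droplets. Stevenson and Wolynes\cite{SW10} treated the growth of string-like clusters as a random walk in free energy and related its largest excursion to secondary relaxation. For nucleation in media with static disorder, Karpov and Oxtoby\cite{KO96} estimated the tails of the barrier distribution by an optimal fluctuation method. To our knowledge, the full distribution for compact entropic droplets has not been obtained.

In this paper we determine this distribution. We first show, with the functional, the definition of the barrier and the saddle point ansatz of Ref.~\onlinecite{DSW}, that the third cumulant is strictly positive for all $T_K<T<T_A$. We then allow the size of the critical droplet to adjust to the disorder. Near $T_K$ this turns the barrier into the maximum of a Brownian motion around the profile (\ref{meanprofile}), and we treat this problem for all exponents $0<\alpha<1$. Our main result concerns $\alpha=1/2$. The reduced barrier $Z=Ts_cF^{\ddagger}/\Delta$, where $\Delta$ is the variance of the free energy per unit volume, has the distribution
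\begin{equation}
P(z)\equiv\mathrm{Prob}(Z\le z)=e^{-z}\sum_{n=0}^{\infty}\frac{z^{\lambda_n}}{\mathcal N_n}.
\label{series}
\end{equation}
The exponents $\lambda_n$ are the solutions of $D_{\lambda}(a)=0$, where $D_\lambda$ is the parabolic cylinder function and $a=\gamma/\sqrt{\Delta}$. The constants are $\mathcal N_n=(2\pi)^{-1/2}\int_a^\infty D_{\lambda_n}^2(x)\,dx$. We also obtain the joint distribution of the barrier and the droplet size in closed form.

We use two groups of tools from probability theory. First passage through a square root boundary was analyzed by Breiman, Shepp and Novikov\cite{Breiman67,Shepp67,Novikov71}. Profeta\cite{Profeta} found the Mellin transform associated with the last passage time in the presence of an additional linear drift. The maximum of a random walk around a curved trend was studied for epidemics and fiber bundles\cite{Daniels74,Barbour75,MS83,DS85}, where the leading corrections to its mean and variance are known, and for a parabolic trend in Refs.~\onlinecite{Salminen88,Groeneboom89,JLM10}.

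In the next section we set up the generating function of the barrier and evaluate its second and third cumulant. We then derive the Brownian description of large droplets, give the barrier distribution with and without wetting, and discuss the relaxation spectrum. A summary follows. The replica algebra and the proofs are collected in three appendices.

\section{Replica theory of the barrier distribution}

\subsection{Landau functional and generating function}

We start from the functional used in Refs.~\onlinecite{Dzero05,DSW}. It depends on a symmetric overlap matrix $Q_{ab}(\mathbf r)$ with zero diagonal,
\begin{equation}
H[Q]=\int d^3r\Big\{\sum_{a\neq b}h[Q_{ab}]-\frac u3\,\mathrm{Tr}\,Q^3\Big\},
\label{H}
\end{equation}
where
\begin{equation}
h[q]=e[q]-\frac u3q^3,\qquad e[q]=\frac12(\nabla q)^2+V(q),\qquad V(q)=\frac t2q^2-\frac w3q^3+\frac y4q^4 .
\end{equation}
Energies and lengths are measured in microscopic units $E_0$ and $a_0$. The couplings $u$, $w$ and $y$ are positive, and $t$ increases with temperature. The range $T_K<T<T_A$ corresponds to $2w^2/9y<t<w^2/4y$. There $V$ has a metastable minimum at
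\begin{equation}
q^*=\frac{w+\sqrt{w^2-4ty}}{2y},\qquad V(q^*)=Ts_c,\qquad V''(q^*)>0 .
\end{equation}
The mean critical droplet is the spherical solution of
\begin{equation}
\nabla^2p=V'(p),\qquad 0<p(\mathbf r)<q^*,\qquad p(\infty)=q^* .
\label{inst}
\end{equation}

Let $\rho$ be an equilibrium configuration of the liquid. We write $\mathcal Z_{p,\rho}$ for the partition function of a second copy that is constrained to have the overlap profile $p(\mathbf r)$ with $\rho$. The barrier is defined in Ref.~\onlinecite{DSW} as
\begin{equation}
F^{\ddagger}=-T\log\mathcal Z_{p,\rho}+T\log\mathcal Z_{q,\rho},
\label{def}
\end{equation}
with $p$ given by Eq.~(\ref{inst}) and $q=q^*$. An overbar will denote the average over $\rho$.

The moments need not be computed one at a time. Following the treatment of homogeneous potentials in Ref.~\onlinecite{FR20}, we keep the replica number finite and consider
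\begin{equation}
e^{-S(m)/T}=\overline{e^{-mF^{\ddagger}/T}}=\overline{\mathcal Z_{p,\rho}^{\,m}\,\mathcal Z_{q,\rho}^{-m}} .
\label{gen}
\end{equation}
The cumulants $\kappa_n$ of the barrier are then read off from
\begin{equation}
S(m)=m\kappa_1-\frac{m^2}{2T}\kappa_2+\frac{m^3}{6T^2}\kappa_3-\dots
\label{cum}
\end{equation}
Equation (\ref{gen}) involves the reference configuration, $m$ replicas at overlap $p$ with it, and $-m$ replicas at overlap $q$ with it. Above $T_K$ the further copies of $\rho$ that normalize the average have zero overlap with all of these and drop out. We use the replica symmetric ansatz of Ref.~\onlinecite{DSW}, with overlaps $q_1(\mathbf r)$ and $q_2(\mathbf r)$ inside the two groups and $\psi(\mathbf r)$ between them. The function $S(m)$ is the value of $H$ at the saddle point in these three fields. We follow the saddle point that connects smoothly to the solution $q_1=\psi=p$, $q_2=q^*$ at $m=0$.

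\subsection{Second and third cumulant}

The expansion of $S(m)$ is carried out in Appendix A. It is convenient to introduce
\begin{equation}
U(q,p)=\frac u3(q-p)^2(q+2p),\qquad G=\int d^3r\,U(q^*,p)>0 .
\end{equation}
We obtain the mean barrier $\kappa_1=\overline{F^{\ddagger}}=\int d^3r\,(e[p]-e[q^*])$ and
\begin{align}
\kappa_2&=2T\big(\overline{F^{\ddagger}}+G\big),\label{k2}\\
\kappa_3&=6T^2\Big[G-\frac{u^2}{2}\int d^3r\,f\,\big(-\nabla^2+V''(q^*)+2uq^*\big)^{-1}f\Big],\label{k3}
\end{align}
where $f=q^{*2}-p^2$.

Equation (\ref{k2}) is the variance of Ref.~\onlinecite{DSW} in a different form. This form shows that $\kappa_2>2T\overline{F^{\ddagger}}$. For a typical value $\overline{F^{\ddagger}}\simeq37\,T$ at the laboratory glass transition\cite{XW01}, the Gaussian estimate $(1+\kappa_2/T^2)^{-1/2}$ of the stretching exponent is therefore below $0.12$. The small value found in Ref.~\onlinecite{DSW} cannot be raised by another choice of the Landau parameters.

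The sign of $\kappa_3$ can be determined without solving Eq.~(\ref{inst}). The operator in Eq.~(\ref{k3}) is bounded below by $2uq^*$, so the subtracted term is at most $(u/4q^*)\int d^3r\,f^2$. Furthermore
\begin{equation}
\frac{q^*+2p}{3}-\frac{(q^*+p)^2}{4q^*}=\frac{(q^*-p)(q^*+3p)}{12q^*}.
\end{equation}
It follows that
\begin{equation}
\kappa_3\ \ge\ \frac{uT^2}{2q^*}\int d^3r\,(q^*-p)^3(q^*+3p)\ >\ 0
\label{k3pos}
\end{equation}
for all couplings and all $T_K<T<T_A$. Thus the barrier of a single droplet is not Gaussian, and the result $\kappa_3=0$ of Ref.~\onlinecite{DSW} does not hold.

The Gaussian relations between the moments are recovered if the action is truncated at second order in the replica numbers. The term $\mathrm{Tr}\,Q^3$ contains three replica sums, however, and the saddle point itself moves with $m$. These are the origins of the two terms in Eq.~(\ref{k3}). The truncation describes the center of the distribution when $T/E_0$ is small. It is not sufficient for averages of $e^{\pm F^{\ddagger}/T}$, to which the higher cumulants contribute at the same order in $T/E_0$ as the variance.

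\subsection{Droplets of fluctuating size}

The definition (\ref{def}) imposes the same profile on every configuration $\rho$. The actual transition state adapts to $\rho$, and this turns out to be a much stronger source of non-Gaussian behavior. To include it we make $S$ stationary with respect to $p$ and $q$ as well. The reference configuration then becomes equivalent to the $-m$ replicas of the second group, and we may set $q_2=q$ and $\psi=p$. The action takes the compact form
\begin{equation}
S(m)=m(1-m)\int d^3r\,\big\{2e[p]-e[q_1]-e[q]-mU(q,p)-(1-m)U(q_1,p)\big\}.
\label{Srel}
\end{equation}
Its saddle point equations are
\begin{align}
\nabla^2p&=V'(p)+up\,[\,m(q-p)+(1-m)(q_1-p)\,],\notag\\
\nabla^2q_1&=V'(q_1)+u(1-m)(q_1^2-p^2),\label{EL}\\
\nabla^2q&=V'(q)+um(q^2-p^2),\notag
\end{align}
and all three fields approach $q^*$ at infinity. At the replica symmetric level these equations generate all cumulants at any temperature between $T_K$ and $T_A$.

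Close to $T_K$ the radius $R$ of the droplet is large compared to its wall. In the interior $p=q_1=0$, and $q$ sits at the metastable minimum of $V(q)+umq^3/3$. Let $\phi(m)$ be the value at this minimum, which is the replicated free energy of Ref.~\onlinecite{Monasson95} for $1-m$ copies up to a prefactor. The action per unit volume of the interior is
\begin{equation}
\chi(m)=-m(1-m)\phi(m)=-Ts_c\,m-\frac{\Delta}{2T}m^2+O(m^3),\qquad \Delta=2T\Big(\frac u3q^{*3}-Ts_c\Big).
\label{chi}
\end{equation}
Here $\Delta/T^2$ is the configurational heat capacity per unit volume, which is finite and positive at $T_K$. We measure the distance from $T_K$ by
\begin{equation}
\vartheta=T^2s_c/\Delta .
\end{equation}
If this heat capacity is identified with the slope of the configurational entropy, then $\vartheta\simeq(T-T_K)/T_K$.

Let $N_0$ and $F_0$ be the position and the height of the maximum of Eq.~(\ref{meanprofile}). For $m$ of order $\vartheta\ll1$, Eq.~(\ref{Srel}) reduces to $m[\gamma N^{2/3}-\phi(m)N]$, with $\phi(m)\simeq Ts_c(1+m/2\vartheta)$. Its stationary value with respect to $N$ is
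\begin{equation}
S(m)\simeq\frac{mF_0}{(1+m/2\vartheta)^2}.
\label{Sthin}
\end{equation}
Using $F_0=Ts_cN_0/2$ we find $\kappa_2=\Delta N_0$ and $\kappa_3=\frac98(\Delta N_0)^2/F_0$. The third cumulant now grows as $R^4$, whereas Eq.~(\ref{k3}) grows as $R^3$.

Equation (\ref{Sthin}) still assumes that the free energy has a single maximum as a function of the droplet size. For a large droplet it has many, and the highest one sets the barrier. We therefore need the joint statistics of all sizes. Consider concentric droplets with volumes $N_1<\dots<N_k$ and assign $m_i$ replicas to the $i$th of them. In the shell between $N_{j-1}$ and $N_j$ (with $N_{j-1}=0$ for $j=1$), the groups with $i\ge j$ have zero overlap with all replicas. The remaining $1-\sum_{i\ge j}m_i$ replicas are in the glassy state. Apart from wall terms the action is
\begin{equation}
S(m_1,\dots,m_k)=\sum_{j=1}^{k}(N_j-N_{j-1})\,\chi(m_j+\dots+m_k).
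\end{equation}
This is the generating function of a process with independent and stationary increments. Keeping the two terms displayed in Eq.~(\ref{chi}) and the mean energy of the wall, we arrive at
\begin{equation}
F(N)=\gamma N^{\alpha}-Ts_cN+\sqrt{\Delta}\,B(N),\qquad F^{\ddagger}=\sup_{N>0}F(N),
\label{model}
\end{equation}
where $B$ is a standard Brownian motion. We denote the position of the maximum by $N^{\ddagger}$. The Landau functional gives $\alpha=2/3$. We include wetting in the usual way, by changing the exponent of the mean mismatch energy\cite{KTW89,XW01}.

The terms omitted from Eq.~(\ref{model}) are of order $Nm^3$ in the bulk and $N^{2/3}m^2$ in the wall. For $\alpha\le1/2$ the relevant scales are $m\sim\vartheta$ and $N\sim\vartheta^{-2}$, so these terms are of order $\vartheta$ and $\vartheta^{2/3}$. For $\alpha=2/3$ we will find $m\sim R^{-4/3}$, and they are of order $R^{-1}$ and $R^{-2/3}$. By this power counting Eq.~(\ref{model}) describes spherical droplets in the limit $T\to T_K$. From here on we take it as our model, and the distributions given below follow from it without further approximation.

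\subsection{Barrier distribution for wetted droplets}

For $\alpha=1/2$ the three terms of Eq.~(\ref{model}) scale in the same way. Setting $N=\Delta\zeta/(Ts_c)^2$ gives
\begin{equation}
Z=\frac{Ts_c}{\Delta}F^{\ddagger}=\sup_{\zeta>0}\big[a\sqrt\zeta-\zeta+B(\zeta)\big],\qquad a=\frac{\gamma}{\sqrt\Delta}.
\label{Z}
\end{equation}
The entropy has dropped out. The distribution of $Z$ does not narrow as $T\to T_K$, and no central limit theorem applies, however large the droplets become. Since $F^{\ddagger}/T=Z/\vartheta$, the mean barrier obeys a Vogel-Fulcher law with fragility parameter $\overline Z$. Without fluctuations this parameter would be $a^2/4$.

The joint distribution of barrier and size is simplest in the variables
\begin{equation}
X_1=\frac{F^{\ddagger}}{\sqrt{\Delta N^{\ddagger}}},\qquad X_2=Ts_c\sqrt{\frac{N^{\ddagger}}{\Delta}},\qquad Z=X_1X_2 .
\end{equation}
We show in Appendix B that, for $\mathrm{Re}\,s>0$ and $\mathrm{Re}\,s'>0$,
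\begin{equation}
\overline{e^{Z}X_1^{s}X_2^{s'}}=\frac{\sqrt{2\pi}}{D_{-s-1}(a)\,D_{-s'}(a)}.
\label{joint}
\end{equation}
Equivalently, the joint density is
\begin{equation}
\mathcal P(x_1,x_2)=\sqrt{2\pi}\,e^{a^2/2}\,x_1\,\varrho(x_1)\,\varrho(x_2)\,e^{-x_1x_2},
\label{jointdens}
\end{equation}
where $\varrho$ is the probability density on $x>0$ with $\int_0^\infty x^s\varrho(x)\,dx=e^{-a^2/4}/D_{-s}(a)$. We also prove there that the distribution of $Z$ alone is the series (\ref{series}), which converges for all $z>0$.

All moments follow from Eq.~(\ref{joint}) with $s=s'$ and the Mellin representation of $z^ke^{-z}$:
\begin{equation}
\overline{Z^k}=\frac{1}{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}\frac{\sqrt{2\pi}\,\Gamma(k-s)}{D_{-s}(a)\,D_{-s-1}(a)}\,ds,\qquad k\ge1 .
\label{moments}
\end{equation}
The case $a=0$ provides a check. The exponents $\lambda_n$ are then the odd integers and $\mathcal N_n=\lambda_n!/2$, so that Eq.~(\ref{series}) gives $P(z)=1-e^{-2z}$. This is the classical law for the maximum of a Brownian motion with linear drift. The right side of Eq.~(\ref{joint}) with $s=s'$ becomes $2\Gamma(1+s)$, in agreement with it.

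Neither wing of the distribution is Gaussian. For low barriers
\begin{equation}
P(z)\simeq z^{\lambda_0}/\mathcal N_0,\qquad z\to0 .
\label{low}
\end{equation}
The exponent increases with $a$, starting from $\lambda_0=1$. It equals the integer $n$ when $a$ is the largest zero of the Hermite polynomial $\mathrm{He}_n$. For example, $\lambda_0=2$ at $a=1$ and $\lambda_0=3$ at $a=\sqrt3$. For high barriers, $z>a^2/4$, we have
\begin{equation}
\int_{2\sqrt z-a}^{\infty}\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,dx\ \le\ 1-P(z)\ \le\ e^{-(2\sqrt z-a)^2/2},
\label{high}
\end{equation}
so the logarithm of the tail is asymptotically $-2z$.

Equation (\ref{jointdens}) also relates the length scale of an event to its barrier. The ratio $Ts_cN^{\ddagger}/F^{\ddagger}$ equals $X_2/X_1$. Multiplying the density by $x_2/x_1$ has the same effect as exchanging $x_1$ and $x_2$, and this exchange leaves $Z$ unchanged. The mean volume of the droplets with a given barrier is therefore
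\begin{equation}
\overline{N^{\ddagger}}\,\big|_{F^{\ddagger}}=\frac{F^{\ddagger}}{Ts_c}.
\label{size}
\end{equation}
This is the relation obeyed by the maximum of the mean profile. It holds exactly in every part of the distribution, with the macroscopic value of $s_c$.

These results do not depend on the local fluctuations being Gaussian. If $\sqrt\Delta B(N)$ is replaced by any sum of independent, identically distributed terms with zero mean and variance $\Delta$, the law of $Z$ converges to Eq.~(\ref{series}) as $s_c\to0$. For $\alpha<1/2$ the mismatch energy scales to zero, and the limit is the exponential law found above for $a=0$. Both statements are proved in Appendix B.

\subsection{Barrier distribution without wetting}

For $\alpha>1/2$ the mean barrier outgrows its fluctuations. The competition between droplet sizes is then confined to a window around $N_0$. The curvature of the mean profile at $N_0$ is $-\alpha F_0/N_0^2$. It defines the energy scale $E_*$ of this competition and a large parameter $\Lambda$:
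\begin{equation}
E_*=\Big[\frac{(\Delta N_0)^2}{\alpha F_0}\Big]^{1/3},\qquad \Lambda=\frac{\Delta N_0}{E_*^2}\propto N_0^{(2\alpha-1)/3}.
\end{equation}
In Appendix C we prove that, as $\Lambda\to\infty$ at fixed $\alpha$,
\begin{equation}
e^{-\Lambda k^2/2}\;\overline{e^{-k(F^{\ddagger}-F_0)/E_*}}\ \longrightarrow\ \mathcal Y(k)=\frac{e^{-k^3/6}}{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{2^{-1/3}k\xi}}{\Ai^2(\xi)}\,d\xi ,
\label{airy}
\end{equation}
uniformly on bounded sets of complex $k$. Here $\Ai$ is the Airy function. We may therefore take logarithms and differentiate at $k=0$. With $\log\mathcal Y(k)=\sum_{n\ge1}c_n(-k)^n/n!$ this gives
\begin{equation}
\kappa_1=F_0+c_1E_*,\qquad \kappa_2=\Delta N_0+c_2E_*^2,\qquad \kappa_n=c_nE_*^n\quad(n\ge3),
\label{cumairy}
\end{equation}
with an error $o(E_*^n)$ in the $n$th cumulant. The coefficients $c_n$ are pure numbers that do not depend on $\alpha$. The first two corrections are the ones familiar from fiber bundles\cite{Barbour75,MS83,DS85}. The first is $c_1=0.996\ldots$\cite{DS85,JLM10}, and we show in Appendix C that $c_2<0$.

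For the Landau functional $\alpha=2/3$, so that $E_*\propto R^{4/3}$ and $\Lambda\propto R^{1/3}$. The variance then has the form
\begin{equation}
\kappa_2=A_1R^3-A_2R^{8/3}+o(R^{8/3}),\qquad A_1,A_2>0 .
\end{equation}
As $T\to T_K$ at fixed $T/E_0$, the leading correction to the volume term is thus larger than the surface term of order $R^2$ found in Ref.~\onlinecite{DSW}, and it reduces the variance. The normalized higher cumulants are $\kappa_n/\kappa_2^{n/2}\simeq c_n\Lambda^{-n/2}\propto R^{-n/6}$. The center of the distribution does become Gaussian, but very slowly.

The limiting forms of $\mathcal Y$ connect this result with the instanton. For $k\to+\infty$ the integral is dominated by the pole at the first zero $\xi_1$ of $\Ai$, and
\begin{equation}
\log\mathcal Y(k)=-\frac{k^3}{6}+2^{-1/3}\xi_1k+\log k+\mathrm{const}+o(1).
\end{equation}
This is not the behavior of a polynomial, so infinitely many $c_n$ are nonzero. For $k\to-\infty$, steepest descent at $\sqrt\xi=-2^{-4/3}k$ gives $\log\mathcal Y\simeq-k^3/8$. This corresponds to a third cumulant $\frac34E_*^3=\frac98(\Delta N_0)^2/F_0$, exactly the value that follows from Eq.~(\ref{Sthin}). The replica symmetric instanton thus reproduces the side of high barriers. It fails on the side of low barriers, where the free energy must be low for all competing sizes at once.

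Equation (\ref{airy}) applies as well to wetted droplets with large $a$. It gives $\overline Z\simeq a^2/4+c_1(a^2/2)^{1/3}$, so fluctuations raise the fragility parameter above its bare value.

\subsection{Relaxation and dielectric response}

We finally turn to observables. For independent droplets the relaxation function is $\Phi(t)=\overline{e^{-t/\tau}}$, and the dielectric loss is proportional to $\overline{\omega\tau/(1+\omega^2\tau^2)}$. For wetted droplets $\log(\tau/\tau_0)=Z/\vartheta$. As $\vartheta\to0$ the two kernels become a step and a narrow peak on the scale of $Z$. At fixed values of the arguments of $P$ we obtain
\begin{equation}
\Phi(t)\simeq1-P\Big(\vartheta\log\frac{t}{\tau_0}\Big),\qquad
\varepsilon''(\omega)\propto\frac{\pi\vartheta}{2}\,P'\Big(\vartheta\log\frac{1}{\omega\tau_0}\Big).
\end{equation}
Spectra at different temperatures collapse onto one curve, given by Eq.~(\ref{series}). By Eq.~(\ref{low}) its high frequency end varies as $[\log(1/\omega\tau_0)]^{\lambda_0-1}$. The stretching exponent $\beta=d\log(-\log\Phi)/d\log t$, taken at $\Phi=1/e$, is
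\begin{equation}
\beta=e\,P'(z_e)\,\vartheta,\qquad P(z_e)=1-1/e .
\end{equation}
It vanishes linearly at $T_K$, as in Ref.~\onlinecite{XW01}, with a coefficient that is now known for every $a$.

The exponential tail has a more drastic consequence. For any $\alpha$ the mismatch energy in Eq.~(\ref{model}) is positive, so the barrier is at least as large as it would be for $\gamma=0$. Hence
\begin{equation}
\mathrm{Prob}(F^{\ddagger}>F)\ge e^{-2\vartheta F/T},\qquad\text{and}\qquad \overline{\tau}=\tau_0\,\overline{e^{F^{\ddagger}/T}}=\infty\quad\text{for }\vartheta\le\tfrac12 .
\end{equation}
The divergence of Eq.~(\ref{gen}) sets in already at $m=-2\vartheta$, where Eq.~(\ref{Sthin}) has its pole. Near $T_K$ this value lies within the range in which Eq.~(\ref{chi}) can be truncated. The divergence is caused by large regions whose local entropy is too low to drive a rearrangement. A Gaussian distribution misses it and gives a finite $\overline\tau$ at all $T>T_K$. In a real liquid such regions must be relaxed by their neighbors, which is the mechanism behind the cutoff proposed in Ref.~\onlinecite{XW01}.

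\section{Summary}

We have extended the theory of barrier fluctuations for dilute entropic droplets from the variance to the entire distribution. In the replica Landau theory all cumulants derive from an instanton with finite replica number, and the third cumulant of the barrier defined in Ref.~\onlinecite{DSW} is strictly positive between $T_K$ and $T_A$. Near $T_K$ the barrier is the maximum of a Brownian motion in the droplet volume, and there are three regimes. For $\alpha<1/2$ the distribution is exponential. For the wetting exponent $\alpha=1/2$ it is the one-parameter family (\ref{series}), and the joint law of barrier and size is given by Eq.~(\ref{joint}). For $\alpha>1/2$ its center becomes Gaussian, with corrections to all cumulants generated by Eq.~(\ref{airy}).

These results rest on different footings. Equations (\ref{k3}) and (\ref{Srel}) use the replica symmetric saddle point, as does Ref.~\onlinecite{DSW}. They omit the replica symmetry breaking that occurs in the droplet wall\cite{Dzero05}. The reduction to Eq.~(\ref{model}) relies on power counting, and the wetting exponent is an input. The distributions are exact for Eq.~(\ref{model}), which describes spherical droplets that grow around a fixed center. We have not treated fluctuations of the droplet shape or position.

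Measured loss spectra are skewed toward short times, while the exponential tail found here lies at long times. The view that interactions shape the observed spectra\cite{XW01,DSW} is therefore not contradicted, and the divergence of $\overline\tau$ shows that they cannot be left out. A theory of these interactions should start from the distributions obtained here.

\appendix

\section{Replica algebra for the generating function}

Let the two groups contain $b$ and $c$ replicas. Counting ordered pairs and triples of distinct replicas gives
\begin{align}
\sum_{a\ne a'}h[Q_{aa'}]={}&2b\,h[p]+2c\,h[q]+b(b-1)h[q_1]+c(c-1)h[q_2]+2bc\,h[\psi],\\
\mathrm{Tr}\,Q^3={}&b(b-1)(b-2)q_1^3+c(c-1)(c-2)q_2^3+3b(b-1)q_1p^2+3c(c-1)q_2q^2\notag\\
&+3bc\,[(b-1)q_1+(c-1)q_2]\psi^2+6bc\,pq\psi .
\end{align}
For $b=m$ and $c=-m$ we obtain $H=m(\mathcal L_0+m\mathcal L_1+m^2\mathcal L_2)$, with
\begin{align}
\mathcal L_0&=\int d^3r\,\Big\{2h[p]-2h[q]-h[q_1]+h[q_2]-\frac u3\big(2q_1^3-2q_2^3-3q_1p^2+3q_2q^2\big)\Big\},\notag\\
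\mathcal L_1&=\int d^3r\,\Big\{h[q_1]+h[q_2]-2h[\psi]+u\big[q_1^3+q_2^3-q_1p^2-q_2q^2-(q_1+q_2)\psi^2+2pq\psi\big]\Big\},\label{L}\\
\mathcal L_2&=\frac u3\int d^3r\,(q_2-q_1)\big(q_1^2+q_1q_2+q_2^2-3\psi^2\big).\notag
\end{align}
Setting $q_2=q$ and $\psi=p$ and using $(q-p)^2(q+2p)=q^3-3qp^2+2p^3$ yields Eq.~(\ref{Srel}).

We now fix $p$ by Eq.~(\ref{inst}) and set $q=q^*$. With the notation $e'[\varphi]=-\nabla^2\varphi+V'(\varphi)$ for any field $\varphi$, the saddle point equations at $m=0$ are
\begin{align}
-\delta\mathcal L_0/\delta q_1&=e'[q_1]+u(q_1^2-p^2)=0,\notag\\
\delta\mathcal L_0/\delta q_2&=e'[q_2]+u(q_2^2-q^{*2})=0,\\
-\tfrac12\,\delta\mathcal L_1/\delta\psi&=e'[\psi]-u\psi^2+u(q_1+q_2)\psi-upq^*=0.\notag
\end{align}
Since $e'[p]=e'[q^*]=0$, they are solved by $q_1=\psi=p$ and $q_2=q^*$. At this point
\begin{equation}
\mathcal L_0=\overline{F^{\ddagger}},\qquad \mathcal L_1=-\overline{F^{\ddagger}}-G,\qquad \mathcal L_2=G .
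\end{equation}

At finite $m$ the three fields shift by amounts of order $m$. The field $\psi$ does not appear in $\mathcal L_0$, and $\mathcal L_1$ is stationary with respect to it. Its shift therefore changes $S$ only at order $m^4$. The forces on the other two fields are
\begin{align}
\delta\mathcal L_1/\delta q_1&=e'[q_1]+u(2q_1^2-p^2-\psi^2)=0,\notag\\
\delta\mathcal L_1/\delta q_2&=e'[q_2]+u(2q_2^2-q^{*2}-\psi^2)=uf .
\end{align}
The functional $\mathcal L_0$ does not couple $q_1$ to $q_2$, and its second derivative with respect to $q_2$ is the operator $\mathcal K=-\nabla^2+V''(q^*)+2uq^*$. Thus $\delta q_2=-mu\,\mathcal K^{-1}f$ to first order, and
\begin{equation}
S(m)=m\overline{F^{\ddagger}}-m^2\big(\overline{F^{\ddagger}}+G\big)+m^3\Big(G-\frac{u^2}{2}\int d^3r\,f\,\mathcal K^{-1}f\Big)+O(m^4).
\end{equation}
Comparison with Eq.~(\ref{cum}) gives Eqs.~(\ref{k2}) and (\ref{k3}).

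\section{Exact distribution for $\alpha=1/2$}

We use the following properties of parabolic cylinder functions\cite{DLMF}. For $\mathrm{Re}\,s>0$,
\begin{equation}
\int_0^\infty\theta^{s-1}e^{-x\theta-\theta^2/2}\,d\theta=\Gamma(s)\,e^{x^2/4}D_{-s}(x).
\label{Dint}
\end{equation}
The Wronskian of $D_{-s}(x)$ and $D_{-s}(-x)$ is $\sqrt{2\pi}/\Gamma(s)$. Combined with the recursion $D_\nu'=-\frac x2D_\nu+\nu D_{\nu-1}$, it gives
\begin{equation}
D_{-s}(a)D_{-s-1}(-a)+D_{-s}(-a)D_{-s-1}(a)=\frac{\sqrt{2\pi}}{\Gamma(s+1)}.
\label{Wr}
\end{equation}

\emph{First passage.} Let $\tau_b$ be the first $\zeta$ at which the profile in Eq.~(\ref{Z}) reaches the level $b>0$. We use the subscript $0$ for probabilities and averages in the absence of the drift term $-\zeta$. In that case $\tau_b$ is finite, and by scaling the density $\varrho$ of $b/\sqrt{\tau_b}$ does not depend on $b$.

We determine $\varrho$ by the martingale argument of Refs.~\onlinecite{Shepp67,Novikov71}. For $\theta>0$ the martingale $e^{\theta B-\theta^2\zeta/2}$ is bounded by $e^{\theta b}$ up to $\tau_b$, where $B=b-a\sqrt{\tau_b}$. Optional stopping gives
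\begin{equation}
\big\langle e^{-\theta a\sqrt{\tau_b}-\theta^2\tau_b/2}\big\rangle_0=e^{-\theta b}.
\end{equation}
Multiplying by $\theta^{s-1}$ and integrating with Eq.~(\ref{Dint}), we find
\begin{equation}
\int_0^\infty x^s\varrho(x)\,dx=\frac{e^{-a^2/4}}{D_{-s}(a)}.
\label{rho}
\end{equation}
The drift is restored by the Cameron-Martin formula,
\begin{equation}
\mathrm{Prob}(\tau_b\in d\zeta)=e^{-b+a\sqrt\zeta-\zeta/2}\,\mathrm{Prob}_0(\tau_b\in d\zeta).
\label{CM}
\end{equation}

\emph{Mellin transform of the barrier.} Since $1-P(b)=\mathrm{Prob}(\tau_b<\infty)$, Eq.~(\ref{CM}) yields
\begin{equation}
e^{b}[1-P(b)]=\int_0^\infty\varrho(x)\,e^{ab/x-b^2/2x^2}\,dx .
\end{equation}
With Eqs.~(\ref{Dint}) and (\ref{rho}) it follows that
\begin{equation}
J(s)\equiv\int_0^\infty b^{s-1}e^b[1-P(b)]\,db=\Gamma(s)\,\frac{D_{-s}(-a)}{D_{-s}(a)}.
\end{equation}
For real $s>0$ all integrands are positive, which justifies the exchange of integrations, and the result extends to $\mathrm{Re}\,s>0$. Writing $Z^se^Z$ as the integral of its derivative and using Eq.~(\ref{Wr}), we obtain
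\begin{equation}
\overline{Z^se^Z}=sJ(s)+J(s+1)=\frac{\sqrt{2\pi}}{D_{-s}(a)\,D_{-s-1}(a)}.
\label{diag}
\end{equation}

\emph{Joint distribution.} The maximum lies in $[b,b+\delta)$ if and only if $\tau_b<\infty$ and the profile never rises by a further $\delta$ after $\tau_b$. By the strong Markov property, the probability of the second event given $\tau_b=\zeta$ does not depend on $b$. It is the survival probability of a Brownian motion that starts at distance $\delta$ from a smooth absorbing boundary, and so it has the form $r(\zeta)\delta+o(\delta)$. The joint law of the maximum and its position is therefore
\begin{equation}
\mathrm{Prob}(\tau_b\in d\zeta)\,r(\zeta)\,db .
\end{equation}
The same decomposition is used for a parabolic drift in Ref.~\onlinecite{Groeneboom89}.

We change variables to $x_1=b/\sqrt\zeta$ and $x_2=\sqrt\zeta$. Then $\mathrm{Prob}_0(\tau_b\in d\zeta)=x_1\varrho(x_1)\,d\zeta/2\zeta$ and $db\,d\zeta/2\zeta=dx_1dx_2$. Equation (\ref{CM}) gives
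\begin{equation}
\mathcal P(x_1,x_2)=e^{-x_1x_2}\,x_1\varrho(x_1)\,K(x_2),\qquad K(x)=e^{ax-x^2/2}r(x^2).
\end{equation}
The left side of Eq.~(\ref{joint}) is thus the product of $e^{-a^2/4}/D_{-s-1}(a)$ and $\int_0^\infty x^{s'}K(x)\,dx$. Comparing with Eq.~(\ref{diag}) at $s=s'$ shows that the second factor equals $\sqrt{2\pi}\,e^{a^2/4}/D_{-s'}(a)$. This proves Eq.~(\ref{joint}). Uniqueness of the Mellin transform gives $K=\sqrt{2\pi}\,e^{a^2/2}\varrho$, which is Eq.~(\ref{jointdens}).

\emph{Series.} The condition $Z\le z$ means that $X(\zeta)=z+\zeta-B(\zeta)$ stays above $a\sqrt\zeta$. Let $P_A(z)$ be the probability that this holds for $z^2/A^2\le\zeta\le A^2$, where $A^2>z$. As $A\to\infty$, $P_A(z)$ decreases to $P(z)$.

We remove the drift of $X$ and set $x=X/\sqrt\zeta$. As a function of $\frac12\log\zeta$, this is an Ornstein-Uhlenbeck process with generator $\partial_x^2-x\partial_x$, absorbed at $x=a$\cite{Breiman67}. It runs for a time $\log(A^2/z)$. Its invariant measure is the standard normal distribution, and we write $(\cdot,\cdot)$ for the corresponding scalar product on $x>a$. The spectrum is discrete, with eigenvalues $-\lambda_n$ and eigenfunctions
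\begin{equation}
\psi_n(x)=e^{x^2/4}D_{\lambda_n}(x),\qquad (\psi_n,\psi_n)=\mathcal N_n,\qquad \psi_n(x)\simeq x^{\lambda_n}\quad(x\to\infty).
\end{equation}
The initial value of $x$ is normal with mean $A$ and unit variance. Its density relative to the invariant measure is $f_A(x)=e^{Ax-A^2/2}$. The Cameron-Martin weight at the end of the interval is $e^{-z}f_A(x)$. Hence
\begin{equation}
P_A(z)=e^{-z}\sum_n\frac{z^{\lambda_n}}{\mathcal N_n}\left[\frac{(f_A,\psi_n)}{A^{\lambda_n}}\right]^2 .
\end{equation}
Each bracket tends to $1$ as $A\to\infty$. All terms are nonnegative, and the same sum evaluated at $2z$ is at most $e^{2z}$. The terms with $n\ge n_0$ therefore add up to at most $2^{-\lambda_{n_0}}e^{2z}$, uniformly in $A$. We may take the limit term by term, which proves Eq.~(\ref{series}).

\emph{Upper tail.} The lower bound in Eq.~(\ref{high}) is the probability that the profile exceeds $z$ at the single point $\zeta=z$. For the upper bound we use $2\sqrt\zeta\le\sqrt z+\zeta/\sqrt z$. With $v=1-a/(2\sqrt z)>0$, the event $Z>z$ then requires $\sup_\zeta[B(\zeta)-v\zeta]>vz$. This has probability $e^{-2v^2z}$, which is the stated bound.

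\emph{Non-Gaussian increments.} In the variables of Eq.~(\ref{Z}), a random walk with variance $\Delta$ per step converges to $B$ on bounded intervals as $s_c\to0$, by Donsker's theorem. The mismatch energy becomes $\gamma\Delta^{\alpha-1}(Ts_c)^{1-2\alpha}\zeta^\alpha$. This equals $a\sqrt\zeta$ for $\alpha=1/2$ and tends to zero for $\alpha<1/2$. In either case it is below $\zeta/2$ for $\zeta>L$ once $L$ is large. Kolmogorov's inequality on the intervals $[2^jL,2^{j+1}L]$ bounds the probability that the profile is positive anywhere beyond $L$ by $\sum_{j\ge0}8/(2^jL)=16/L$. Letting first $s_c\to0$ and then $L\to\infty$ proves the convergence of the law of $Z$.

\section{Cumulants for $\Lambda\to\infty$}

\emph{Reduction to a parabola.} We set $\eta=\Delta(N-N_0)/E_*^2$, so that $\eta\ge-\Lambda$, and define
\begin{equation}
W(\eta)=\frac{\sqrt\Delta}{E_*}\,[B(N)-B(N_0)],\qquad g(\eta)=\frac{F_0-\overline{F(N)}}{E_*}.
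\end{equation}
Then $W$ is a two-sided standard Brownian motion, $g(0)=g'(0)=0$ and $g''(\eta)=(1+\eta/\Lambda)^{\alpha-2}$. For $L\le\Lambda$ let
\begin{equation}
M_L=\sup_{\eta\ge-L}[W(\eta)-g(\eta)],\qquad \mathcal E_L=e^{kW(-L)-k^2L/2},\qquad \mathcal Y_L=\overline{\mathcal E_L\,e^{-kM_L}} .
\end{equation}
Because $(F^{\ddagger}-F_0)/E_*=M_\Lambda-W(-\Lambda)$, the left side of Eq.~(\ref{airy}) is $\mathcal Y_\Lambda$. In what follows $k$ lies in a bounded set of the complex plane, and the constants $C$ depend only on that set.

We have $g''\ge1$ for $\eta\le0$ and $g''\ge1/4$ for $0\le\eta\le\Lambda$. By convexity, $g(\eta)\ge A|\eta|-4A^2$ for any $A\le\Lambda/4$. It follows that $\mathrm{Prob}(M_\Lambda>4A^2+x)\le2e^{-2Ax}$. Choosing $A>3|k|$ shows that $\overline{e^{3|k|M_\Lambda}}\le C$ for all large $\Lambda$.

The factor $\mathcal E_L$ is a martingale in $L$, also for complex $k$. For $L<L'\le L+1$ with $L'\le\Lambda$ we therefore have
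\begin{equation}
\mathcal Y_{L'}-\mathcal Y_L=\overline{\mathcal E_{L'}\big(e^{-kM_{L'}}-e^{-kM_L}\big)} .
\end{equation}
The two maxima differ only if $W$ exceeds $L^2/2$ somewhere in $[-L-1,-L]$. This has probability at most $e^{-L^4/8(L+1)}$. H\"older's inequality with three factors gives
\begin{equation}
|\mathcal Y_{L'}-\mathcal Y_L|\le C\exp\Big[CL-\frac{L^4}{24(L+1)}\Big].
\end{equation}
The right side is summable over integer $L$, so $\mathcal Y_\Lambda-\mathcal Y_L$ is small for large $L$, uniformly in $\Lambda$.

At fixed $L$, the function $g$ tends to $\eta^2/2$ on bounded intervals as $\Lambda\to\infty$. By dominated convergence $\mathcal Y_L$ tends to its value for the parabola. Consequently $\mathcal Y_\Lambda$ converges, uniformly in $k$, to an entire function $\mathcal Y(k)$. The same estimates hold for $g=\eta^2/2$, and the limit is the same. It remains to compute it for the parabola and for real $k>0$.

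\emph{Evaluation for the parabola.} Now $F^{\ddagger}/E_*=\sup_{\zeta>0}[\Lambda\zeta-\zeta^2/2+B(\zeta)]$ and $F_0/E_*=\Lambda^2/2$. The profile stays below $b$ up to $\zeta=L$ if $X=b-\Lambda\zeta+\zeta^2/2-B$ stays positive. As in Refs.~\onlinecite{Salminen88,Groeneboom89}, we remove the drift of $X$. This produces the weight
\begin{equation}
\exp\Big[\Lambda b+(L-\Lambda)X(L)-\int_0^LX\,d\zeta-\frac{(L-\Lambda)^3+\Lambda^3}{6}\Big].
\end{equation}
By the Feynman-Kac formula, the evolution is governed by $-\frac12\partial_x^2+x$ on $x>0$ with a Dirichlet condition at $x=0$. Let $\mu=2^{1/3}$, and let $\xi_n<0$ be the zeros of $\Ai$. The eigenfunctions are $\Ai(\mu x+\xi_n)$, with eigenvalues $\epsilon_n=-\xi_n/\mu$ and squared norms $\Ai'(\xi_n)^2/\mu$. For $j>0$ define
\begin{equation}
I_n(j)=\int_0^\infty e^{jx}\Ai(\mu x+\xi_n)\,dx=\frac1\mu\,e^{j^3/6+j\epsilon_n}+r_n(j),\qquad |r_n(j)|\le\frac1j .
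\label{In}
\end{equation}
The first term is the integral over the whole real line, and the bound on the remainder follows from $|\Ai|\le1$.

We multiply the probability of staying below $b$ by $ke^{-kb}$ and integrate over $b$. For $0<k<\Lambda<L$ this gives the Laplace transform of the maximum over $[0,L]$,
\begin{equation}
k\mu\,e^{-[(L-\Lambda)^3+\Lambda^3]/6}\sum_n\frac{e^{-L\epsilon_n}\,I_n(\Lambda-k)\,I_n(L-\Lambda)}{\Ai'(\xi_n)^2}.
\end{equation}
The sum converges absolutely, since its terms are $O(e^{-k\epsilon_n})$ and $\epsilon_n$ grows as $n^{2/3}$. We insert Eq.~(\ref{In}). The contribution of $r_n(L-\Lambda)$ vanishes as $L\to\infty$, and that of $r_n(\Lambda-k)$ is $O(e^{-\Lambda^3/6})$. Thus
\begin{equation}
\overline{e^{-kF^{\ddagger}/E_*}}=e^{-k\Lambda^2/2+\Lambda k^2/2}\,e^{-k^3/6}\,\frac k\mu\sum_n\frac{e^{k\xi_n/\mu}}{\Ai'(\xi_n)^2}+O\big(e^{-\Lambda^3/6}\big).
\end{equation}

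Since $\Ai''(\xi_n)=0$, the quantity $(k/\mu)e^{k\xi_n/\mu}/\Ai'(\xi_n)^2$ is the residue of $e^{k\xi/\mu}/\Ai^2(\xi)$ at $\xi_n$. We close the contour of Eq.~(\ref{airy}) to the left, along arcs of radius $\varsigma$ that pass midway between two zeros. At $\xi=-\varsigma e^{i\theta}$ the standard asymptotic form of $\Ai$ bounds the integrand by
\begin{equation}
C\varsigma^{1/2}\exp\Big[-\frac k\mu\,\varsigma\cos\theta-\frac43\varsigma^{3/2}\Big|\sin\frac{3\theta}{2}\Big|\Big],
\end{equation}
so the arcs do not contribute. This proves Eq.~(\ref{airy}) for $k>0$. The function $1/\Ai^2$ decays faster than any exponential along the imaginary axis. Both sides of the equation are therefore entire, and they agree for all $k$.

\emph{Sign of $c_2$.} Let $M$ be the maximum of $W(\eta)-\eta^2/2$ over the whole line, and let $\eta_*$ be its position. Expanding $\log\mathcal Y_L$ to second order in $k$ gives $c_1=\overline M$ and
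\begin{equation}
c_2=\lim_{L\to\infty}\big[\mathrm{Var}\,M_L-2\,\mathrm{Cov}\big(W(-L),M_L\big)\big]=\mathrm{Var}\,M-\overline{|\eta_*|}.
\end{equation}
In the last step we used Gaussian integration by parts, by which the covariance tends to $\overline{\max(-\eta_*,0)}=\frac12\overline{|\eta_*|}$. The Gaussian Poincar\'e inequality gives $\mathrm{Var}\,M\le\overline{|\eta_*|}$, with equality only if $M$ is normally distributed. Since $M$ is nonnegative and not constant, $c_2<0$.

\end{document}
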